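# A counting proof of the specialization of integral dependence for modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gaffney–Kleiman principle of specialization of integral dependence, in its full generality. After restriction to an arc, the theorem follows by counting the generators of the powers of the module in two ways. The only property of the Buchsbaum–Rim multiplicity that we use is its definition. Rees's theorem for modules, an input to the original proof, becomes a corollary.

## 1. Introduction

### The theorem

For a ring $R$, identify $E=R^p$, where $p\ge1$, with the linear forms in $R[T]=R[T_1,\dots,T_p]$. Products and powers of submodules are taken in $R[T]$. An element $h\in E$ is *integral* over a submodule $M$ if it is integral over the ring $R[M]$. With $H=M+Rh$, this means that
$$h^n\in MH^{n-1}\quad\text{for some } n\ge1,\text{ and hence for all larger } n.$$

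A *family* will mean the following data:

- a holomorphic map $F\colon X\to Y$ of complex spaces whose fibres $X(y)$ are all nonempty and of pure dimension $d\ge1$;
- a coherent submodule $\mathcal M\subset\mathcal E=\mathcal O_X^p$ such that $S=\operatorname{Supp}(\mathcal E/\mathcal M)$ is finite over $Y$;
- a section $h$ of $\mathcal E$.

The spaces need not be reduced, $Y$ need not be smooth, and $F$ need not be flat.

Let $\mathcal M(y)$ be the image of $\mathcal M$ in $\mathcal E(y)=\mathcal O_{X(y)}^p$, and put $r=d+p-1$. The Buchsbaum–Rim multiplicity $e(y)$ is defined [BR] by
$$\lambda(n,y):=\sum_{x\in X(y)}\dim_{\mathbb C}\bigl(\mathcal E(y)^n/\mathcal M(y)^n\bigr)_x=\frac{e(y)}{r!}\,n^r+O(n^{r-1}).\tag{1}$$
We say that $h$ is *integral on $X(y)$* if its image in $\mathcal E(y)$ is integral over $\mathcal M(y)$ at every point.

**Theorem.** *Consider a family, a point $y_0\in Y$, and a Zariski open set $U\subset Y$ such that $F^{-1}(U)$ is dense in $X$. Suppose that, for every $y\in U$, we have $e(y)\ge e(y_0)$ and $h$ is integral on $X(y)$. Then $h$ is integral over $\mathcal M_x$ at every point $x\in X(y_0)$.*

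This contains the main theorem of Gaffney and Kleiman [GK, (1.8)]. They assume that $X$ is equidimensional, $e$ is constant, and $U$ is dense in $Y$. In that case
$$\dim F^{-1}(Y\setminus U)\le\dim(Y\setminus U)+d<\dim Y+d=\dim X,$$
so $F^{-1}(U)$ is dense in $X$.

### Previous proofs

The case $p=1$ is due to Teissier [T1, T2]. The proof in [GK] follows his plan and has five ingredients:

1. Zariski upper semicontinuity of $e$, proved by generic flatness of a bigraded module [GK, (1.1)].
2. Existence of reductions with $r$ generators on a fibre, and invariance of multiplicity under reduction.
3. Rees's theorem for modules: equal multiplicities imply integral dependence [KR, KT1].
4. Passage from fibrewise to generic dependence, again by generic flatness [GK, (1.2)].
5. The Kleiman–Thorup generalization of Böger's theorem [KT1, §10], applied twice.

Kleiman and Thorup later found a much shorter proof of ingredient 5 [KT2]. The resulting argument, outlined in [Kl, §1], is the simplest proof of the full theorem that I know in the literature. Other approaches to ingredients 3 and 5 appear in [SUV, UV, Ra1].

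Rangachev [Ra2, Theorem 5.8] proves a general specialization principle using his theory of restricted local volumes. For ideals of arbitrary colength there are versions based on Segre numbers [GG, PTUV, CC].

### What is new

The contribution is the proof. Ingredients 1, 2 and 3 are eliminated. In their place is one elementary inequality for a family over a disc:
$$\mu(M^n)\ \le\ \mu(M_0^n)+\lambda(n,0)-\lambda(n,y).\tag{2}$$
Here $\mu$ is the minimal number of generators, $M$ is a stalk of $\mathcal M$, $M_0$ is its image on the special fibre, and $y$ is a very general point. Ingredient 4 is replaced by the identity theorem in one variable. What remains of ingredient 5 is Lemma 1(b), proved below in a few lines.

Constant multiplicity and (2) give $\mu(M^n)=O(n^{r-1})$. Failure of integral dependence gives $\mu(M^n)\ge cn^r$. This contradiction proves the theorem.

Several underlying ideas are known. Controlling the growth of $\mu(M^n)$, that is, the analytic spread, is Teissier's strategy. Over a curve, the jump in multiplicity is known to measure the extra components of the special fibre of the Rees algebra; see [Ra2] and its references to Teissier and Gaffney. Inequality (2) is an elementary counterpart of those formulas, and the kernel in its proof is also studied in [Ra1]. Lemmas 1 and 3 are known statements, which I prove here so that no work is left to citations.

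### Tools

Besides (1), we use only textbook commutative algebra [Ma] and local analytic geometry [GR], notably the following.

- **Dimension formula** [Ma, 15.6, 17.9]. Let $(R,\mathfrak m)$ be an analytic local domain, $A\supset R$ a domain finitely generated over $R$, and $\mathfrak q\supset\mathfrak m$ a prime of $A$. Then $\operatorname{ht}\mathfrak q+\dim A/\mathfrak q=\dim R+\operatorname{trdeg}_RA$.
- **Hilbert polynomials** [Ma, §13]. The Hilbert function of a standard graded $\mathbb C$-algebra of dimension $s\ge1$ is eventually a polynomial of degree $s-1$. The same holds for the length $\ell(I^n/I^{n+1})$ when $I$ is primary to the maximal ideal of an $s$-dimensional Noetherian local ring.
- **Finite maps.** If $\mathcal F$ is coherent with support finite over $Y$, then $F_*\mathcal F$ is coherent and $(F_*\mathcal F)_y=\bigoplus_{x\in X(y)}\mathcal F_x$.
- **Curve selection.** If $f$ is a non-nilpotent element of an analytic local ring, then some local $\mathbb C$-algebra map to $\mathbb C\{t\}$ does not kill $f$.

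## 2. Counting generators

Let $(R,\mathfrak m)$ be an analytic local ring. Suppose that $h\in E$ is **not** integral over $M$, and put
$$C=R[H]\subset R[T],\qquad \mathfrak n=\mathfrak mC+MC.$$
The graded $\mathbb C$-algebra $C/\mathfrak n$ is generated by $h$. Its piece of degree $n\ge1$ is $(H^n/MH^{n-1})\otimes_RR/\mathfrak m$, which is nonzero by Nakayama's lemma. Therefore
$$C/\mathfrak n=\mathbb C[h]\ \text{ is a polynomial ring in one variable.}\tag{3}$$

Part (a) of the next lemma is the usual bound on analytic spread. Part (b) is a special case of the theorem of [KT2].

**Lemma 1.** *Let $(R,\mathfrak m)$ be an equidimensional analytic local ring of dimension $\delta\ge1$, and let $M\subset E=R^p$.*

*(a) We have $\mu(M^n)=O(n^{\delta+p-2})$.*

*(b) Suppose that $R$ is a domain and $E/M$ is torsion. Suppose that $h$ is not integral over $M$, but $\mathfrak m^jh^k\subset MH^{k-1}$ for some $j,k\ge1$. Then $\mu(M^n)\ge c\,n^{\delta+p-2}$ for some $c>0$ and all large $n$.*

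*Proof.* (a) Put $A=R[M]$. Since $\mu(M^n)$ is the Hilbert function of $A/\mathfrak mA$, it suffices to show that $\dim A/\mathfrak q\le\delta+p-1$ for every prime $\mathfrak q\supset\mathfrak mA$.

As $\mathfrak p$ runs over the minimal primes of $R$, the ideals $A\cap\mathfrak pR[T]$ have nilpotent intersection. So $\mathfrak q$ contains one of them. Dividing by it, we may assume that $R$ is a domain. Then $\operatorname{ht}\mathfrak q\ge1$ because $\mathfrak m\ne0$, and $\operatorname{trdeg}_RA\le p$. The dimension formula gives the bound.

(b) By (3), $\mathfrak n$ is prime and $\dim C/\mathfrak n=1$. Since $E/M$ is torsion, $\operatorname{trdeg}_RC=p$. By the dimension formula, $D=C_{\mathfrak n}$ has dimension $\delta+p-1$.

The element $h$ is a unit of $D$, so the ideal $I=MD$ contains $\mathfrak m^j$. Hence $I$ is $\mathfrak nD$-primary. Since $I^n$ is generated by $M^n$,
$$\mu(M^n)\,\ell(D/I)\ \ge\ \ell(I^n/I^{n+1}).$$
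The right side is eventually a polynomial of degree $\delta+p-2$. ∎

## 3. Families over a disc

Let $\Delta$ be a disc centred at $0$, with coordinate $t$. A coherent sheaf on $\Delta$ is locally free outside a discrete set, and its quotient by its torsion is locally free everywhere.

**Proposition 2.** *Consider a family over $Y=\Delta$. Suppose that, for every $y\neq0$, we have $e(y)\ge e(0)$ and $h$ is integral on $X(y)$. Let $x\in X(0)$, and let $\mathfrak p$ be a minimal prime of $R=\mathcal O_{X,x}$ with $t\notin\mathfrak p$. Then the image of $h$ in $(R/\mathfrak p)^p$ is integral over the image of $M=\mathcal M_x$.*

*Proof.* We may assume that $x\in S$, since otherwise $M=E$. Let $M_0$ be the image of $M$ in $(R/tR)^p$, and put $\mathfrak a=\operatorname{Ann}(E/M)$. Since $S$ is finite over $\Delta$, the ideal $\mathfrak a+tR$ is $\mathfrak m$-primary.

**Step 1: $\mu(M^n)=O(n^{r-1})$.**

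The sheaf $\mathcal Q_n=F_*(\mathcal E^n/\mathcal M^n)$ is coherent on $\Delta$, and its fibre at $y$ has dimension $\lambda(n,y)$. A countable union of discrete subsets of $\Delta$ is countable. So we can fix one $y\ne0$ at which all the $\mathcal Q_n$ are locally free. Then $\mathcal Q_n$ has rank $\lambda(n,y)$ for every $n$.

By the structure theorem for finitely generated $\mathbb C\{t\}$-modules, the stalk $(\mathcal Q_n)_0$ is a direct sum of $\lambda(n,0)$ nonzero cyclic modules, of which $\lambda(n,y)$ are free. The kernel of $t$ on this stalk therefore has dimension $\lambda(n,0)-\lambda(n,y)$. Since $E^n/M^n$ is a direct summand of the stalk, the kernel $K_n$ of $t$ on $E^n/M^n$ satisfies
$$\dim_{\mathbb C}K_n\le\lambda(n,0)-\lambda(n,y).$$

The surjection $M^n/tM^n\to M_0^n$ has kernel $(M^n\cap tE^n)/tM^n$. Thus we have an exact sequence
$$K_n\xrightarrow{\ v\,\mapsto\,tv\ }M^n/tM^n\longrightarrow M_0^n\longrightarrow0.$$
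As $\mu(M^n)=\mu(M^n/tM^n)$, this proves (2):
$$\mu(M^n)\le\mu(M_0^n)+\lambda(n,0)-\lambda(n,y).$$

Lemma 1(a), applied to $R/tR$ with $\delta=d$, gives $\mu(M_0^n)=O(n^{r-1})$. Since $e(y)\ge e(0)$, formula (1) shows that the nonnegative difference $\lambda(n,0)-\lambda(n,y)$ is also $O(n^{r-1})$. The point $y$ is fixed, so no uniformity in (1) is needed.

**Step 2: $\mathfrak m^jh^k\subset MH^{k-1}$ for some $j,k\ge1$.**

Put $\mathcal H=\mathcal M+\mathcal O_Xh$. For each $k\geq1$, the power $h^k$ defines a section $s_k$ of the coherent sheaf
$$\mathcal G_k=F_*(\mathcal E^k/\mathcal M\mathcal H^{k-1}).$$
Let $y\ne0$. Since $h$ is integral on $X(y)$ and $S\cap X(y)$ is finite, some $s_k$ vanishes in the fibre of $\mathcal G_k$ at $y$. A single $k$ must then work for uncountably many $y$.

By the identity theorem, this $s_k$ maps to zero in the locally free sheaf $\mathcal G_k/\text{torsion}$. Hence $t^ih^k\in MH^{k-1}$ for some $i$. Also $\mathfrak ah^k\subset MH^{k-1}$, because $\mathfrak ah\subset M$. Since $\mathfrak a+t^iR$ contains a power of $\mathfrak m$, Step 2 follows.

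**Step 3: conclusion.**

Let $X_1$ be the branch of $X$ at $x$ defined by $\mathfrak p$. Near a general point of $X_1$, the sets $X$ and $X_1$ coincide and $t$ is nonconstant. The fibre through that point is thus locally a hypersurface in $X_1$. Hence $\dim R/\mathfrak p=d+1\ge2$. In particular $\mathfrak a\not\subset\mathfrak p$, since $\dim R/\mathfrak a\le1$.

Pass to $R/\mathfrak p$, replacing $M$ and $h$ by their images. The conclusions of Steps 1 and 2 persist, and $E/M$ is torsion. If $h$ were not integral over $M$, then Lemma 1(b) with $\delta=d+1$ would give $\mu(M^n)\ge cn^r$. This contradicts Step 1. ∎

## 4. Reduction to a disc

We use the following form of the curve criterion [LT, Ga].

**Lemma 3.** *Let $R$ be an analytic local domain, let $0\ne f\in R$, and suppose that $E/M$ is torsion. If $h$ is not integral over $M$, then there is a local $\mathbb C$-algebra map $\varphi\colon R\to\mathbb C\{t\}$ such that $\varphi(f)\ne0$ and $\varphi(h)$ is not integral over $\mathbb C\{t\}\varphi(M)$.*

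*Proof.* Replacing $f$ by a nonzero multiple, we may assume that $fE\subset M$. Let $g_1,\dots,g_m$ generate $M$. Write $C=R[z_0,\dots,z_m]/J$, where $z_0\mapsto h-1$ and $z_i\mapsto g_i$ for $i\ge1$. By (3), $\mathfrak N=(\mathfrak m,z_0,\dots,z_m)C$ is a maximal ideal.

The analytic local ring $R\{z\}/JR\{z\}$ has the same completion as the Noetherian local domain $C_{\mathfrak N}$. So $f$ is not nilpotent in it. Curve selection yields a map $\psi\colon C\to\mathbb C\{t\}$ with $\psi(f)\ne0$ and $\psi(\mathfrak N)\subset(t)$. Thus
$$\psi(M)\subset(t),\qquad\psi(h)\equiv1\pmod t.$$

Put $\varphi=\psi|_R$. Since $C[1/f]=R[1/f][T]$, the map $\psi$ is obtained by applying $\varphi$ to coefficients and then substituting elements of $\mathbb C\{t\}[1/t]$ for the $T_i$. Making this substitution in an equation of integral dependence for $\varphi(h)$ would give $\psi(h)^n\in t\,\mathbb C\{t\}$, which is false. ∎

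**Proof of the Theorem.** Suppose that $h$ is not integral over $M=\mathcal M_x$ for some $x\in X(y_0)$. Then it is not integral modulo some minimal prime $\mathfrak q$ of $\mathcal O_{X,x}$. Indeed, otherwise we could multiply the equations for the various minimal primes and raise the product to a power.

The analytic set $F^{-1}(Y\setminus U)$ is nowhere dense by hypothesis. So some $f\notin\mathfrak q$ vanishes on it near $x$. The set $S$ is also nowhere dense, since $d\ge1$, so $E/M$ becomes torsion modulo $\mathfrak q$.

Lemma 3, applied to $\mathcal O_{X,x}/\mathfrak q$, now gives an arc $\phi\colon(\Delta,0)\to(X,x)$ along which $h$ is not integral over $M$ at $0$. Since $f\circ\phi\not\equiv0$, we may shrink $\Delta$ so that $\gamma=F\circ\phi$ maps $\Delta\setminus\{0\}$ into $U$.

Form $X'=X\times_Y\Delta$, with the pullback $h'$ of $h$ and the submodule $\mathcal M'\subset\mathcal O_{X'}^p$ generated by $\mathcal M$. The support of $\mathcal O_{X'}^p/\mathcal M'$ is $S\times_Y\Delta$, which is finite over $\Delta$. The fibre over $s\in\Delta$ is $X(\gamma(s))$, with the same induced module and section. So this family satisfies the hypotheses of Proposition 2.

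The arc defines a section $\sigma=(\phi,\mathrm{id})$ of $X'\to\Delta$. The kernel of
$$\sigma^*\colon\mathcal O_{X',\sigma(0)}\to\mathbb C\{t\}$$
is a prime that does not contain $t$. Choose a minimal prime $\mathfrak p$ inside it. By Proposition 2, $h'$ is integral over $\mathcal M'$ modulo $\mathfrak p$. Applying $\sigma^*$ shows that $h$ is integral over $M$ along $\phi$, a contradiction. ∎

## 5. Rees's theorem as a corollary

**Corollary** (the analytic case of [KR, KT1]). *Let $(V,v)$ be an analytic germ of pure dimension $d\ge1$. Let $M\subset N\subset\mathcal O_{V,v}^p$ have finite colength and the same Buchsbaum–Rim multiplicity. Then every $h\in N$ is integral over $M$.*

*Proof.* Choose a representative $V$ on which $\mathcal O_V^p/M$ is supported at most at $v$. On $V\times\Delta$, let $\mathcal M$ be generated by $M$ and $th$. For $y\ne0$, the module $\mathcal M(y)$ contains $h$ and lies in $N$. So $h$ is integral on that fibre, and
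$$e(y)\ge e(N)=e(M)=e(0).$$
By the Theorem, $h$ is integral over $\mathcal M$ at $(v,0)$. Set $t=0$. ∎
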